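# Transmission resonances and critical velocities of matter wave gap-solitons at optical lattice defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** The scattering of small-amplitude gap-solitons by a symmetric optical lattice defect of arbitrary fixed strength is derived rigorously from the Gross–Pitaevskii equation, at any band edge. Let $\varepsilon^2$ be the distance of the chemical potential from the edge. As $\varepsilon\to0$ the defect becomes a perfect mirror, except in windows of width $O(\varepsilon)$ around the strengths at which a linear impurity level leaves that edge. Near these strengths, under a spectral nonresonance condition, solitons of velocity $O(\varepsilon^{3/2})$ obey Newton's law in an explicit potential of the form $\alpha\,\mathrm{sech}^2+\gamma\,\mathrm{sech}^4$. This gives the critical velocity for transmission in closed form. The numerically based rule that transmission occurs when an impurity mode has the chemical potential and atom number of the soliton is shown to locate the resonances within $O(\varepsilon^2)$. At that order it is neither necessary nor sufficient. The transmission law is extended to arrays of defects.

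## I. Introduction

A Bose–Einstein condensate in an optical lattice (OL) supports gap-solitons (GSs) for either sign of the interaction [1,2]. Near a band edge a GS is a Bloch wave with a wide envelope governed by the nonlinear Schrödinger equation (NLSE). For a perfect lattice this description has been justified rigorously [3,4].

Brazhnyi and Salerno [5] found numerically that a slow GS meeting an OL defect is alternately reflected, transmitted and trapped as the defect grows stronger. They attributed transmission to nonlinear impurity modes with the same chemical potential and atom number as the GS. They also observed that the number of resonances equals the number of bound states. The analysis was later applied to PT-symmetric defects [6].

Related effects are known without a lattice, from simulations and reduced models [7–9]. Ernst and Brand [9] connected the transmission windows with the formation of linear bound states. Al Khawaja [10] obtained critical velocities for reflectionless wells by equating the energy of the soliton to that of a trapped mode.

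Rigorous dynamical results cover fast solitons [11], slowly varying or weak potentials [12,13], and the confinement of sufficiently slow solitons away from an obstacle [14]. Stationary states induced by scattering resonances are analyzed in [15]. Intermediate velocities are described as open in [16]. For linear waves, it is known that zero-energy resonances make a well transparent [17] and determine its point-interaction limit [18]. To our knowledge, the transition between reflection and transmission of a soliton at a deep well has not been proved, with or without a lattice. A basic obstacle is that deeper impurity levels and other bands make the energy indefinite near the soliton.

In this paper we prove that transition for GSs near a band edge. We combine the modulation method of [12,13,19] with two further tools. One is an exact envelope representation that isolates the indefinite part of the energy. The other is a bilinear estimate that keeps this part small up to times $t\sim\varepsilon^{-5/2}$, beyond the usual envelope time $\varepsilon^{-2}$.

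Section II introduces the model and the envelope. Section III treats a single defect and contains the main result, Theorem 2. Section IV compares it with the impurity mode criterion, Sec. V treats several defects, and Sec. VI summarizes.

## II. Model equation and band-edge solutions

We consider the Gross–Pitaevskii equation (GPE)

$$i\psi_t=H_\eta\psi+\sigma|\psi|^2\psi,\qquad H_\eta=-\partial_x^2+V_0\cos 2x+\eta W(x).\tag{1}$$

The defect $W\ge0$ is nonzero, even, bounded and exponentially decaying. The case $V_0=0$ is allowed.

Fix a band edge $E_*$. By Floquet theory, the perfect lattice has real solutions $\varphi$ and $x\varphi+\varphi_1$ at this energy, with $\varphi,\varphi_1$ periodic and of opposite parity. We write $\langle\cdot\rangle$ for the mean and normalize $\langle\varphi^2\rangle=1$. The Wronskian of the two solutions is

$$D=\langle\varphi^2+2\varphi\varphi_1'\rangle=1/(2M_{\rm eff})\ne0 .$$

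Put $s=\mathrm{sign}\,D$, $d=|D|$ and $\chi=\langle\varphi^4\rangle$. We take $\sigma=-s$, the sign for which GSs exist [1].

### A. Resonant strengths

Let $u_\pm,z_\pm$ be the solutions of $H_\eta f=E_*f$ that approach $\varphi$ and $x\varphi+\varphi_1$ exponentially as $x\to\pm\infty$. Define a matrix $M(\eta)$, with $\det M=1$, by

$$u_-=M_{11}u_++M_{21}z_+,\qquad z_-=M_{12}u_++M_{22}z_+ .$$

We call the zeros $\eta_n$ of $M_{21}$ *resonant strengths*. They are the values, including $\eta_0=0$, for which a bounded solution exists at $E_*$.

That solution is unique up to a factor, so it is even or odd and $M_{11}=M_{22}=\pm1$. Near $\eta_n$ we reverse the signs of $u_+,z_+$ if needed, so that $M_{11}(\eta_n)=1$. Differentiating the Wronskian $DM_{21}=u_+u_-'-u_+'u_-$ in $\eta$ gives

$$D\,\partial_\eta M_{21}(\eta_n)=m_0:=\int Wu_-^2\,dx>0.\tag{2}$$

The zeros are therefore simple.

We use a pair of solutions $(u,z)$ chosen in one of two ways.

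- *Split choice* (any $\eta$): $(u,z)=(u_\pm,z_\pm)$ on $\pm x>0$.
- *Global choice* ($\eta=\eta_n$): $u=u_-$ on the whole line, and $z$ is the solution of opposite parity with $uz'-u'z=D$.

Set $y=z-xu$. In both cases $u,y,u',y'$ are bounded, and

$$(H_\eta-E_*)y=2u',\qquad u(u+y')-u'y=D.\tag{3}$$

### B. Scaling and exact envelope

Let $X=\varepsilon x$, $T=\varepsilon^2t$ and $E_s=E_*-s\varepsilon^2$. Write $\psi=\varepsilon e^{-iE_st}\Psi$ if $s=1$, and $\psi=\varepsilon e^{-iE_st}\bar\Psi$ if $s=-1$. For defect strength $\eta+s\lambda\varepsilon^2$, Eq. (1) becomes

$$i\Psi_T=F(\Psi):=(H+1+\lambda W)\Psi-|\Psi|^2\Psi,\qquad H=s\varepsilon^{-2}(H_\eta-E_*).\tag{4}$$

The functions $u,y,W$ are evaluated at $x=X/\varepsilon$, and their primes denote $x$-derivatives. Primes on envelopes denote $X$-derivatives. We use $(f,g)=\mathrm{Re}\int\bar fg\,dX$ and its norm $\|\cdot\|$. Constants in $\lesssim$ and $O(\cdot)$ are independent of $\varepsilon$.

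Data in $H^2$ give global solutions in $C(H^2)\cap C^1(L^2)$ that conserve norm and energy [20]. The derivative $Z=\Psi_T$ satisfies

$$iZ_T=(H+1+\lambda W-2|\Psi|^2)Z-\Psi^2\bar Z,\qquad \frac{d}{dT}\|Z\|^2=2\,\mathrm{Im}\int\bar\Psi^2Z^2\,dX.\tag{5}$$

Suppose that a bounded $m(x)$ tends exponentially to periodic functions of mean $\langle m\rangle$. Then $m-\langle m\rangle$ has a bounded primitive. Integration by parts gives the *averaging* estimate

$$\Big|\int(m-\langle m\rangle)f\,dX\Big|\lesssim\varepsilon\|f'\|_{L^1},\tag{6}$$

on the line or a half-line. The means of $u^2$, $u^4$, $u^2+2uy'$ and $Wu^2$ are $1,\chi,D$ and $0$.

For $f\in H^2$, define its *envelope* $(a,b)$ by

$$f=ua+\varepsilon yb,\qquad \varepsilon f_X=u'a+\varepsilon(u+y')b.\tag{7}$$

By (3), this system is uniquely solvable.

**Lemma 1.** Let $g=Hf$. On each half-line,

$$a'=b+\varepsilon yg/d,\qquad b'=-ug/d,\tag{8}$$

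$$\|a\|\lesssim\|f\|+\varepsilon^2\|g\|,\qquad \|a\|_{H^1}+\|b\|_{H^1}\lesssim\|f\|+\|g\|.\tag{9}$$

With the global choice these hold on the whole line, and

$$(f,Hf)=d\|a'\|^2-\varepsilon^2d^{-1}\|yHf\|^2.\tag{10}$$

*Proof.* Differentiating (7) and using (3) gives

$$u(a'-b)+\varepsilon yb'=0,\qquad u'(a'-b)+\varepsilon(u+y')b'=-s\varepsilon g .$$

The solution is (8). Next, $\|a\|\lesssim\|f\|+\varepsilon\|f_X\|\lesssim\|f\|+\varepsilon^2\|g\|$. By (8), $a(X\pm1)-a(X)$ differs from $\pm b(X)$ by at most $C\int|g|$ over the intervening interval. Thus $\|b\|\lesssim\|a\|+\|g\|$, and (9) follows. Finally,

$$(f,g)=-d(a,b')+d(b,a'-b)=d\|a'\|^2-d\|a'-b\|^2 ,$$

which is (10). ∎

The negative part of the quadratic energy is thus $O(\varepsilon^2)$ as long as $\|H\Psi\|$ is bounded.

With the global choice, define

$$\|f\|_\varepsilon=\|a\|_{H^1}+\varepsilon\|Hf\|,\qquad \|r\|_*=\|ur\|_{H^{-1}}+\varepsilon\|r\|.$$

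By (8), $\|b\|+\varepsilon\|b'\|\lesssim\|f\|_\varepsilon$. Together with (7) and (10), this yields

$$\begin{gathered}\|f\|+\|f\|_\infty+\varepsilon^{-1}\|f-ua\|\lesssim\|f\|_\varepsilon,\\ |(f_1,Hf_2)|\lesssim\|f_1\|_\varepsilon\|f_2\|_\varepsilon,\qquad |(r,f)|\lesssim\|r\|_*\|f\|_\varepsilon .\end{gathered}\tag{11}$$

For smooth $A(X)$ put $JA=uA+\varepsilon yA'$. Its envelope is $a=A-\varepsilon^2y^2A''/D$, $b=A'+\varepsilon uyA''/D$, and

$$HJA=-s\big[(u+2y')A''+\varepsilon yA'''\big].\tag{12}$$

The soliton profile is $Q(X)=\sqrt{2/\chi}\,\mathrm{sech}(X/\sqrt d)$. It solves $-dQ''+Q=\chi Q^3$ and has $N_0=\|Q\|^2=4\sqrt d/\chi$.

## III. Scattering of a GS by a single OL defect

### A. Reflection regions and resonance windows

We first consider velocities $v=O(\varepsilon)$, using the split choice and $\lambda=0$. Let $A\in C([0,T_1];H^2(\mathbb R\setminus0))\cap C^1([0,T_1];L^2)$ solve

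$$iA_T=-dA''+A-\chi|A|^2A,\qquad X\ne0.\tag{13}$$

**Theorem 1.** Let $\eta=\eta(\varepsilon)$ be bounded, and assume one of the following.

(i) $\eta=\eta_n+s\Lambda\varepsilon+o(\varepsilon)$, $A$ is continuous at $0$, and $d[A'(0+)-A'(0-)]=\Lambda m_0A(0)$.

(ii) $\varepsilon^{-1}\min_n|\eta-\eta_n|\to\infty$, and $A(0\pm)=0$.

If initially $\|H\Psi\|$ is bounded and $\|\Psi-uA\|\to0$, then $\|\Psi-uA\|\to0$ uniformly on $[0,T_1]$.

*Proof.* Let $(a,b)$ be the envelope of $\Psi$. Initially $\|\Psi-uA\|_\infty\to0$, by (6), (9) and interpolation. Let $T_\varepsilon\le T_1$ be the largest time up to which $\|\Psi\|_\infty\le1+\sup|u|\sup|A|$. On $[0,T_\varepsilon]$, Eq. (5) bounds $\|Z\|$ and hence $\|H\Psi\|$. So $a$ and $b$ are bounded in $H^1(\mathbb R\setminus0)$.

Continuity of $\Psi$ and $\Psi_X$ relates the values at $0\pm$:

$$a_+=M_{11}a_-+\varepsilon M_{12}b_-,\qquad b_+=\varepsilon^{-1}M_{21}a_-+M_{22}b_- .\tag{14}$$

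In case (i), Eq. (2) gives $a_+-a_-=o(1)$ and $d(b_+-b_-)=\Lambda m_0a_-+o(1)$. In case (ii) it gives $a_\pm=o(1)$. In both cases the jump of $\bar bA-\bar aA'$ at $0$ is $o(1)$. Hence, by (8),

$$(H\Psi,iuA)=-d(b',iA)=-d(a,iA'')+o(1).$$

We average the other terms of $\frac d{dT}(\Psi,uA)$. For the term containing $A_T$, which ranges over a compact subset of $L^2$, we use (6) and density. The result is

$$\frac{d}{dT}(\Psi,uA)=\chi\big(|a|^2a-|A|^2A,\ i(a-A)\big)+o(1)=O(\|a-A\|^2)+o(1).$$

Up to $O(\varepsilon)$, both $\|a-A\|^2$ and $\|\Psi-uA\|^2$ equal $\|\Psi\|^2+\|A\|^2-2(\Psi,uA)$, whose first two terms are conserved. Gronwall's inequality gives convergence in $L^2$ on $[0,T_\varepsilon]$. Interpolation gives convergence in $L^\infty$, so $T_\varepsilon=T_1$ for small $\varepsilon$. ∎

Admissible data exist whenever the initial $A$ lies in $H^3(\mathbb R\setminus0)$. One takes $JA$ and changes $A,A'$ near $0\pm$ by $o(1)$ so that (14) holds.

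For $\Lambda=0$ we may take $A$ to be a freely moving soliton, which is totally transmitted. In case (ii) we may take the odd two-soliton solution [21] on $X<0$ and zero on $X>0$, which describes total elastic reflection. Each resonance is therefore confined to a window of width $O(\varepsilon)$. On its strong side, $\Lambda<0$, the limit is the attractive point defect whose trapping properties were studied in [7]. This agrees with the sequence of reflection, transmission and trapping found in [5].

### B. Slow GSs and the critical velocity

Slower GSs feel the corrections to this transparency. From now on $H$ refers to $\eta_n$, we use the global choice, and the defect strength is $\eta_n+s\lambda\varepsilon^2$.

The odd function $uy$ has means $\pm\ell$ at $\pm\infty$. Define

$$m_1=\int(u^2-\varphi^2)\,dx-2\ell,\qquad \gamma=2\ell-\frac1\chi\int(u^4-\varphi^4)\,dx,\qquad \alpha=\lambda m_0+m_1,\tag{15}$$

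$$U(q)=\sqrt d\,\Big[\alpha\,\mathrm{sech}^2\frac q{\sqrt d}+\gamma\,\mathrm{sech}^4\frac q{\sqrt d}\Big].\tag{16}$$

All coefficients come from one linear ordinary differential equation at the band edge.

Call the band edges and the eigenvalues of $H_{\eta_n}$ *thresholds*. We assume:

**(NR)** $E_*$ is not the midpoint of two distinct thresholds.

This is automatic for $V_0=0$. It also holds at both edges of the first band if the defect has the trapping sign $s\eta_n\le0$, its size $|\eta_n|\sup W$ is less than the width of that band, and the first gap is wider than the band. Indeed, the mirror image of each threshold below $E_*$ then lies inside the first band, or in a part of the first gap that eigenvalues cannot reach.

In [5], for $V_0=-1$, the band width is $0.59$ and the gap exceeds $0.98$. The Gaussian of width $5$ used there has $|\eta|\sup W<0.56$ for $|\eta|\le7$. So (NR) holds at both edges for the trapping defects in that range.

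Set $\Phi_{\xi,p}=J\big[e^{ip(X-\xi)}Q(X-\xi)\big]$.

**Theorem 2.** Assume (NR). Let $q(\tau)$ solve

$$q''=-U'(q),$$

and put $p_0=\varepsilon^{1/2}q'(0)/2d$. Suppose that $\|\Psi(0)-\Phi_{q(0),p_0}\|_\varepsilon\le\varepsilon$. For each $\tau_1>0$ and all small $\varepsilon$ there is a phase $\theta(T)$ such that

$$\big\|\Psi(T)-e^{i\theta}u\,Q\big(\cdot-q(\varepsilon^{1/2}T)\big)\big\|\le C\varepsilon^{1/2},\qquad 0\le T\le\tau_1\varepsilon^{-1/2}.\tag{17}$$

The constants are uniform for bounded $\lambda$, $q'(0)$ and $\tau_1$.

The physical velocity is $\varepsilon^{3/2}q'$. Let $q$ be the trajectory arriving from $-\infty$ with velocity $v$, where $v\varepsilon^{-3/2}>0$ is fixed. By (17), the fraction of atoms in $x>0$ is $\frac12[1+\tanh(q/\sqrt d)]+O(\varepsilon^{1/2})$. Conservation of $\frac12q'^2+U(q)$ gives the following.

**Corollary.** Let $\varepsilon\to0$ and then $\tau\to\infty$. The GS is totally transmitted if $v>v_c$ and totally reflected if $v<v_c$, where

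$$v_c^2=2\sqrt d\,\varepsilon^3\times\begin{cases}\alpha^2/(4|\gamma|),&0<\alpha<-2\gamma,\\ \max(\alpha+\gamma,0),&\text{otherwise.}\end{cases}\tag{18}$$

In particular, $v_c=0$ if and only if $\alpha\le-\max(\gamma,0)$.

Since $v_c$ is nondecreasing in $\lambda$, the edge of the window moves toward weaker trapping defects as $v$ grows. This is the direction of the shift seen in [5].

### C. Proof of the transmission law

Let $\Pi$ be the spectral projection onto $|H|\ge1/\varepsilon$.

**Lemma 2.** Assume (NR). For $G(X)\in L^2\cap L^\infty$ and any time interval $I$ of length at most $1$,

$$\Big|\int_I\!\int G\,(e^{-iTH}\Pi f_1)(e^{-iTH}\Pi f_2)\,dX\,dT\Big|\lesssim\varepsilon^{1/2}(\|G\|+\|G\|_\infty)\|f_1\|\|f_2\|.$$

*Proof.* Let $\nu_1,\nu_2$ be the spectral variables of $\varepsilon^2H$ for the two factors. We first bound the contribution of two kinds of rectangle in the $(\nu_1,\nu_2)$ plane.

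(a) Suppose that $|\nu_1+\nu_2|\ge\varepsilon$ on the rectangle. The inner integral then extends analytically to a half-plane of $T$, where it is bounded by $\|G\|_\infty\|f_1\|\|f_2\|e^{-|\mathrm{Im}\,T|/\varepsilon}$. Replacing $I$ by two vertical rays gives a factor $2\varepsilon$.

(b) Suppose that one side, say the first, corresponds to a fixed closed energy interval inside a band. There the spectral density of $H_{\eta_n}$ is [22]

$$\frac1{2\pi}\Big|\frac{dk}{dE}\Big|\sum_\pm\psi_\pm(x,E)\bar\psi_\pm(x',E).$$

The $\psi_\pm$ are Jost solutions multiplied by the transmission amplitude, whose modulus is at most $1$. Their Volterra equations bound them uniformly in $x$ and $E$, in terms of the interval and the $L^1$ norm of the defect. For $f_1$ with this spectral support, Plancherel's theorem in $t$ and rescaling give

$$\sup_X\int_{\mathbb R}|e^{-iTH}f_1|^2dT\lesssim\varepsilon\|f_1\|^2 .$$

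By the Cauchy–Schwarz inequality, the contribution is $O(\varepsilon^{1/2}\|G\|\|f_1\|\|f_2\|)$.

It remains to cover the spectrum by a bounded number of such rectangles. By (10), $H+C\varepsilon^2H^2\ge0$. On the range of $\Pi$ we therefore have $\nu\ge\varepsilon$ or $\nu\le-1/C$. The two regions where the signs agree are of type (a).

Where the signs differ, one variable is bounded by some $\nu_0$, because $H_{\eta_n}$ is bounded below. The part where the other exceeds $2\nu_0$ in modulus is of type (a). The rest lies in a compact set that is independent of $\varepsilon$ and excludes the origin.

At each point of this set, either $\nu_1+\nu_2\ne0$ or, by (NR), one of the two energies is not a threshold. The point thus has a rectangular neighborhood that is of type (a), of type (b), or has a side free of spectrum. Compactness gives a finite partition into such rectangles. ∎

*Proof of Theorem 2.*

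**Step 1: the action on the soliton family.** The flow conserves

$$S_\omega(f)=(f,(H+\omega+\lambda W)f)-\tfrac12\int|f|^4dX .$$

Inserting the envelope of $JA$ into (10) and integrating by parts gives $(JA,HJA)=d\|A'\|^2+O(\varepsilon^2)$. Also,

$$|JA|^2=u^2|A|^2+\varepsilon uy(|A|^2)'+O(\varepsilon^2),\qquad |JA|^4=u^4|A|^4+\varepsilon u^3y(|A|^4)'+O(\varepsilon^2).$$

The localized parts $u^k-\varphi^k$, $k=2,4$, contribute $\varepsilon|A(0)|^k\int(u^k-\varphi^k)dx$. The periodic parts contribute their means, up to $O(\varepsilon^2)$. The functions $uy$ and $u^3y$ have means $\pm\ell$ and $\pm\chi\ell$ on the two half-lines. Hence

$$\begin{aligned}S_\omega(JA)={}&\int\Big(d|A'|^2+\omega|A|^2-\frac\chi2|A|^4\Big)dX\\&+\varepsilon\Big[(\lambda m_0+\omega m_1)|A(0)|^2+\frac{\chi\gamma}2|A(0)|^4\Big]+O(\varepsilon^2).\end{aligned}\tag{19}$$

The remainder consists of multilinear forms in $A$ of size $O(\varepsilon^2)$ on $H^4$. It can therefore be differentiated in parameters.

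Write $\Phi=\Phi_{\xi,p}$ and $h=S_1(\Phi)$. Uniformly for $\xi\in\mathbb R$ and $|p|\le1$, and also after one derivative, we have $\|\Phi\|^2=N_0+O(\varepsilon)$ and

$$h=\mathrm{const}+\frac{N_0}{2d}\,\mathcal E+O(\varepsilon^2),\qquad \mathcal E=2d^2p^2+\varepsilon U(\xi).\tag{20}$$

Subscripts $\xi,p$ now denote derivatives. Define the residual

$$r=F(\Phi)-2dp\,i\Phi_\xi+dp^2\Phi.\tag{21}$$

With $A=e^{ip(X-\xi)}Q(X-\xi)$, Eq. (12) gives, up to $O(\varepsilon)$ in $L^2$,

$$ur=[du^2-s(u^2+2uy')]A''+\lambda Wu^2A+(\chi u^2-u^4)|A|^2A.$$

All three coefficients have zero mean. By (6),

$$\|r\|_*+\|r_\xi\|_*+\|r_p\|_*\lesssim\varepsilon.\tag{22}$$

**Step 2: modulation equations.** Write $\Psi=e^{i\theta}(\Phi+w)$, with

$$(w,ie)=0\qquad\text{for }e=\Phi,\ \Phi_\xi,\ \Phi_p .$$

At $\varepsilon=p=0$ the Jacobian of these conditions has exactly one nonzero entry in each row and column, of modulus $N_0$ or $N_0/2$. The decomposition thus exists near the soliton family. Initially $\|w\|_\varepsilon$, $\xi-q(0)$ and $p-p_0$ are $O(\varepsilon)$.

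Put $\rho=\varepsilon+\|w\|_\varepsilon$. We work on the largest initial subinterval of $[0,\tau_1\varepsilon^{-1/2}]$ on which

$$\rho\le\varepsilon^{3/4},\qquad|\mathcal E(T)-\mathcal E(0)|\le\varepsilon.\tag{23}$$

There $|p|\lesssim\varepsilon^{1/2}$. Let $L=F'(\Phi)$, which is symmetric. Pair (4) with $e$ and use the time derivative of the orthogonality conditions. With dots denoting $T$-derivatives,

$$\begin{aligned}&\big(i\Phi_\xi(\dot\xi-2dp)+i\Phi_p\dot p-\Phi(\dot\theta-dp^2),\,e\big)\\&\qquad=(r,e)+(w,\,Le-i\dot e+\dot\theta e)+O(\rho^2).\end{aligned}\tag{24}$$

By (11), (22) and the invertibility just noted,

$$|\dot\xi-2dp|+|\dot p|+|\dot\theta-dp^2|\lesssim\rho.\tag{25}$$

To sharpen this, differentiate (21):

$$\begin{aligned}L\Phi_\xi&=2dp\,i\Phi_{\xi\xi}-dp^2\Phi_\xi+r_\xi,\\ L\Phi_p&=2dp\,i\Phi_{\xi p}-dp^2\Phi_p+r_p+2d\,i\Phi_\xi-2dp\,\Phi .\end{aligned}$$

By (22), (25) and orthogonality, the term containing $w$ in (24) is $O(\rho^2)$ for $e=\Phi_\xi$. It is $O(\varepsilon^{1/2}\rho)$ for $e=\Phi_p$.

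For these two choices $(\Phi,e)=O(\varepsilon)$, and $(F(\Phi),e)$ equals $h_\xi/2$ or $h_p/2$. Also $(i\Phi_\xi,\Phi_p)=N_0/2+O(\varepsilon)$. Using (20), we obtain

$$\dot\xi=2dp+O(\varepsilon^{1/2}\rho),\qquad 2d\,\dot p=-\varepsilon U'(\xi)+O(\rho^2).\tag{26}$$

It follows that

$$|\dot{\mathcal E}|\lesssim\varepsilon^{1/2}\rho^2.\tag{27}$$

**Step 3: energy estimate.** By (21), (22) and orthogonality, $(F(\Phi),w)=O(\varepsilon\rho)$. Conservation of $S_1$ then gives

$$(Lw,w)\lesssim|\mathcal E(T)-\mathcal E(0)|+\varepsilon\rho+\rho^3 .$$

Let $a$ be the first envelope component of $w$, translated so that $\xi$ moves to the origin. By (6), (10) and (11),

$$(Lw,w)=\mathcal B(a)+O(\varepsilon^{1/2}\rho^2+\varepsilon^2\|Hw\|^2),$$

$$\mathcal B(a)=\int\big[d|a'|^2+|a|^2-\chi Q^2(2|a|^2+\mathrm{Re}\,a^2)\big]dX .$$

Weinstein's coercivity theorem [19] gives constants $c,C>0$ such that

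$$\mathcal B(a)\ge c\|a\|_{H^1}^2-C\big[(a,Q)^2+(a,XQ)^2+(a,iQ)^2\big].$$

The last two scalar products are $O(\varepsilon^{1/2}\rho)$ by orthogonality. The first is $O(\varepsilon+\varepsilon^{1/2}\rho)$ by conservation of the norm. Equation (4) gives $\|Hw\|=\|Z\|+O(1)$. Absorbing the small terms, we find

$$\rho^2\lesssim\varepsilon^2(1+\|Z\|^2)+|\mathcal E(T)-\mathcal E(0)|.\tag{28}$$

**Step 4: control of $Z$.** Let $K(T)=\sup_{[0,T]}\rho/\varepsilon$, so that $\|Z\|\lesssim K$.

If $\Pi f=0$, then (9) and (10) give $\|f\|_\varepsilon\lesssim\varepsilon^{-1/2}\|f\|$. Pair such an $f$ with

$$ie^{-i\theta}Z=2dp\,i\Phi_\xi-dp^2\Phi+r+Lw+O_{L^2}(\rho^2).$$

By (11) and (22), this shows that

$$\|(1-\Pi)Z\|\lesssim\varepsilon^{1/2}K.\tag{29}$$

Now integrate the second equation in (5) over $[T_0,T_0']$, of length at most $1$. By (23) and (25), $\|\Psi(T)-\Psi(T_0)\|_\infty\lesssim\varepsilon^{1/2}$ there. Using also (29), we may replace $\bar\Psi^2$ by $G=\bar\Psi(T_0)^2$, and $Z$ by $\Pi Z$. The error is $O(\varepsilon^{1/2}K(T_0')^2)$.

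Duhamel's formula reads

$$Z(T)=e^{-i(T-T_0)H}Z(T_0)+\int_{T_0}^Te^{-i(T-T')H}f(T')\,dT',\qquad\|f\|\lesssim K .$$

Insert it for both factors $\Pi Z$. Apply Lemma 2 to each pair of free waves, on the interval where both are present. This gives

$$\|Z(T_0')\|^2-\|Z(T_0)\|^2\lesssim\varepsilon^{1/2}K(T_0')^2 .$$

Sum over consecutive intervals and combine with (27) and (28). Since $K$ is nondecreasing,

$$K(T)^2\lesssim1+\varepsilon^{1/2}K(T)^2+\varepsilon^{1/2}\int_0^TK^2\,dT'.$$

Gronwall's inequality gives $K\le Ce^{C\tau_1}$. Thus $\rho=O(\varepsilon)$ and $\mathcal E(T)-\mathcal E(0)=O(\varepsilon^2)$. These bounds improve (23), which therefore holds up to $T=\tau_1\varepsilon^{-1/2}$.

By (26), the pair $(\xi,\,2dp\,\varepsilon^{-1/2})$ satisfies Newton's equations in $\tau=\varepsilon^{1/2}T$ with errors $O(\varepsilon)$. Its initial error is $O(\varepsilon^{1/2})$. Hence $\xi-q=O(\varepsilon^{1/2})$, and (17) follows. ∎

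## IV. Impurity modes and the matching criterion

### A. Number of resonances

The resonant strengths are the coupling-constant thresholds of the linear problem [23]. We recall the short argument.

Parametrize energies in the gap near $E_*$ by the Floquet decay rate $\kappa>0$. The Wronskian of the two decaying solutions is analytic in $(\eta,\kappa)$ near $\kappa=0$, where it equals $DM_{21}(\eta)$. Its zeros with $\kappa>0$ are the eigenvalues. By (2) and the implicit function theorem, exactly one eigenvalue leaves $E_*$ at each $\eta_n$, and none leaves it elsewhere.

Eigenvalues increase strictly with $\eta$, by the Hellmann–Feynman formula. The new level therefore exists for $s\eta<s\eta_n$ and moves away from $E_*$. It cannot reach the opposite edge while $|\eta|\sup W$ is less than the gap width.

In that range, which is unrestricted for the semi-infinite gap, the number of bound states in the gap equals the number of resonances with $s\eta<s\eta_n\le0$. With Theorem 1, this proves the counting rule of [5] in the band-edge limit, the resonance $\eta_0=0$ being included.

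### B. Nonlinear impurity modes

**Theorem 3.** Let the defect strength be $\eta_n+s\lambda\varepsilon^2$, with $\lambda$ bounded. For small $\varepsilon$, Eq. (4) has a real stationary solution near $JQ$ with the parity of $u$, locally unique in that class. Its atom number $N=\int|\psi|^2dx$ differs from that of the perfect-lattice GS with the same chemical potential by

$$N-N_{GS}=\frac{2\varepsilon^2}{\chi}\,(\alpha+m_1+2\gamma)+O(\varepsilon^3).\tag{30}$$

*Proof.* Take $\Phi=JQ$. Suppose that $Lw=f$, with $w$ real and of the parity of $u$. Then its envelope $a$ is even, and $\varepsilon\|Hw\|\lesssim\varepsilon\|f\|+\varepsilon\|w\|_\varepsilon$. By (8) and averaging,

$$-da''+a-3\chi Q^2a=uf+O_{H^{-1}}\big(\varepsilon\|f\|+\varepsilon\|w\|_\varepsilon\big).$$

The operator on the left has kernel spanned by $Q'$ and is invertible on even functions. Thus $\|w\|_\varepsilon\lesssim\|f\|_*\lesssim\|f\|$. Being self-adjoint, $L$ is invertible in this parity class. By (11) and (22), the equation $Lw=-r+3\Phi w^2+w^3$ is solved by contraction, with $\|w\|_\varepsilon\lesssim\varepsilon$.

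Now let $\Phi^\omega=J[\sqrt\omega\,Q(\sqrt\omega X)]$, and let $\zeta=\partial_\omega\Phi^\omega$ at $\omega=1$. The computation leading to (22), differentiated in $\omega$, gives $\|L\zeta+\Phi\|_*\lesssim\varepsilon$. Hence

$$(\Phi,w)=-(\zeta,Lw)+O(\varepsilon^2)=(\zeta,r)+O(\varepsilon^2).$$

Therefore

$$\|\Phi+w\|^2=\|\Phi\|^2+2(r,\zeta)+O(\varepsilon^2)=\frac{d}{d\omega}S_\omega(\Phi^\omega)\Big|_{\omega=1}+O(\varepsilon^2).$$

By (19), the term of order $\varepsilon$ in $S_\omega(\Phi^\omega)$ is $(2\varepsilon/\chi)[\lambda m_0\omega+(m_1+\gamma)\omega^2]$. It vanishes for the perfect lattice. Since $N=\varepsilon\|\Psi\|^2$, Eq. (30) follows. ∎

The mode depends continuously on $\lambda$. The matching condition of [5] is therefore met at

$$\alpha=-m_1-2\gamma+O(\varepsilon).\tag{31}$$

This lies within $O(\varepsilon^2)$ of $\eta_n$, which explains why matching locates the resonances so well. It differs, however, from the transparency condition $\alpha\le-\max(\gamma,0)$. Two examples with $V_0=0$, where $d=\chi=1$, show that the difference matters.

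*Matching is not sufficient.* Let $W=1$ for $|x|<R$ and $W=0$ elsewhere. Then $\eta_n=-k^2$ with $k=n\pi/2R$, $n\ge1$. Inside the well $u=\cos k(x+R)$ and $z=k^{-1}\sin k(x+R)$. This gives

$$\ell=-R,\qquad m_0=m_1=R,\qquad\gamma=-3R/4 .$$

Matching occurs at $\alpha=R/2$, where (18) gives $v_c^2=R\varepsilon^3/6$. Slower solitons are totally reflected although a matching mode exists. Adding the kinetic term $M_{\rm eff}v^2/2$ to the chemical potential, as in [5], raises the matching value of $\alpha$ by $v^2/4\varepsilon^3$ and only increases the barrier.

Here $U(0)<0$ and the barrier is off-center. An energy comparison with the centered mode would also miss it.

*Matching is not necessary.* Let $W=\mathrm{sech}^2x$ and $\eta_1=-2$. Then $u=-\tanh x$ and $y=1$, so

$$\ell=-1,\qquad m_1=0,\qquad m_0=\gamma=2/3 .$$

For $-4/3<\alpha\le-2/3$ the mode contains more atoms than the soliton, a situation associated in [5] with full reflection. Yet $v_c=0$.

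At $\lambda=0$ this well is reflectionless for linear waves, and (18) gives $v_c^2=4\varepsilon^3/3$. This proves, for wide solitons, the sharp quantum reflection threshold observed in [8,10].

The coefficients (15) are continuous in $V_0$. The failure of the matching rule therefore persists in the semi-infinite gap of shallow lattices satisfying (NR).

## V. Transmission through several OL defects

Consider the defect potential

$$\sum_{j=1}^{n_d}(\eta^{(j)}+s\lambda_j\varepsilon^2)\,W_j(x-x_j).$$

Each $W_j$ is as in Sec. II and has compact support, and $\eta^{(j)}$ is resonant for it. The positions $x_j\in\pi\mathbb Z$ have mutual distances tending to infinity as $\varepsilon\to0$. Let $U_j$ be the potential (16) of defect $j$.

Let $H$ contain all the terms $\eta^{(j)}W_j$. Take $u,z$ to be its band-edge solutions equal to $\varphi$ and $x\varphi+\varphi_1$ on the far left, and again set $y=z-xu$.

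**Theorem 4.** If (NR) holds for the union of the thresholds of the individual defects, then Theorem 2 holds with

$$U(q)=\sum_jU_j(q-\varepsilon x_j).$$

*Proof.* Near defect $j$, the functions $u$ and $y$ agree with its own translated functions, up to a common sign and the addition of a multiple of $u$ to $y$. Between defects, $u=\pm\varphi$ and $y=\pm(\varphi_1+\beta\varphi)$, where the constant $\beta$ increases by $2\ell_j$ across defect $j$.

Thus $u,y,u',y'$ are uniformly bounded, and (3), (6) and Lemma 1 hold. The means of $uy$ and $u^3y$ jump by $2\ell_j$ and $2\chi\ell_j$. The correction in (19) therefore becomes a sum over the defects.

In Lemma 2, estimate (b) depends on the defects only through their total $L^1$ norm. We must also check that a closed interval in a gap that avoids all individual thresholds contains no spectrum for small $\varepsilon$. Cut a putative eigenfunction with a partition of unity that separates the defects and has derivatives $o(1)$. One piece is then an approximate eigenfunction of a single-defect operator, with relative error $o(1)$. This contradicts the positive distance of the interval from that operator's spectrum.

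The rest of the proof is unchanged. ∎

If $n_d$ identical defects lie within a distance $o(1/\varepsilon)$, their barriers add and $v_c$ is multiplied by $\sqrt{n_d}$. If the defects are many soliton widths apart, $v_c$ approaches the largest individual value, and the GS recovers its velocity after each passage. This is consistent with the finding in [5] that a second distant defect hardly changes the low-velocity peaks.

## VI. Conclusion

For GSs near any band edge, transmission resonances occur at the strengths where the linear problem has a bounded solution at that edge. Outside windows of width $O(\varepsilon)$ around them, the defect acts as a hard wall. Near a resonance, slow GSs move in the potential (16), and Eq. (18) decides whether they pass. This replaces the matching rule by an explicit proved criterion, which also applies to arrays of defects.

The results are asymptotic in the soliton amplitude and hold on long but finite times. They assume initial states with bounded $\|H\Psi\|$, which in a lattice requires the Bloch correction contained in $JA$. Theorems 2 and 4 also assume (NR). Capture by emission of radiation and GSs deep inside a gap are not covered.
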